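# The a priori TSP beyond master route solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the a priori TSP, each customer of a metric space is active independently with a given probability. We seek a tour of minimum expected length after the inactive customers are skipped. The best known approximation ratios, due to Blauth, Neuwohner, Puhlmann, and Vygen, are 3.1 for randomized and 5.9 for deterministic algorithms.

We give a deterministic 2.69-approximation algorithm. We also show that no ratio below 2 is possible under the Almost-Exponential Time Hypothesis, so the problem is then harder to approximate than the metric TSP. Finally, we prove that the master route ratio of instances with a depot equals $1/(1-e^{-1/2})$, as the above authors conjectured. No proof relies on a computer.

## 1 Introduction

A route often has to be fixed before one knows who will need service. The *a priori TSP* is a basic model of this situation. An instance consists of a (semi-)metric space $(V,c)$ of $n$ *customers* and probabilities $0<p(v)\le1$. The random set $A$ of *active* customers contains each $v$ independently with probability $p(v)$. The *cost* of a tour on $V$ is the expected length of its shortcut to $A$, and $\mathrm{OPT}$ is the minimum cost. A customer with $p(v)=1$ is a *depot*.

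The first constant approximation ratios are due to Shmoys and Talwar [ST08] (4 randomized, 8 deterministic) and, independently, to Garg, Gupta, Leonardi, and Sankowski [GGLS08]. Van Zuylen [Zuy11] lowered the deterministic ratio to 6.5. The best previous ratios are 3.1 (randomized) and 5.9 (deterministic), by Blauth, Neuwohner, Puhlmann, and Vygen [BNPV25].

### 1.1 Motivating questions

These algorithms all build a *master route solution*. They compute a tour on a subset $S$ and serve every other customer by a round trip from $S$. If $\mathrm{TSP}(S)$ is the length of a shortest tour on $S$, the best such solution is charged

$$\mathrm{MR}(S)=\mathbb E\Big[\mathbf 1_{|A|\ge2}\Big(\mathrm{TSP}(S)+2\sum_{v\in A}c(v,S)\Big)\Big].$$

The *master route ratio* is the supremum of $\min_{S\neq\emptyset}\mathrm{MR}(S)/\mathrm{OPT}$ over instances. For instances with a depot, [BNPV25] places it between $1/(1-e^{-1/2})\approx2.541$ and 2.6. That paper also shows that sampling $S$ independently cannot give a ratio below 3.049 if the TSP subroutine loses a factor of 1.4999. This raises four questions.

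1. Can a different kind of solution break the barrier of 3.049?
2. Can a deterministic algorithm match the randomized ones?
3. Can the a priori TSP be approximated as well as the metric TSP?
4. What is the exact master route ratio?

### 1.2 Our results

Our main result answers the first two questions, for all instances with or without a depot.

**Theorem 1.** *For every $\varepsilon>0$ there is a deterministic polynomial-time algorithm for the a priori TSP with approximation ratio $\frac{19}{12}+\frac3e+\varepsilon$. In particular, there is a deterministic 2.69-approximation algorithm.*

For comparison, the bound proved in [BNPV25] for sampling with an *exact* TSP oracle is 2.694.

The answer to the third question is conditionally negative. The *Almost-Exponential Time Hypothesis* (Almost-ETH) [Man26] states that for no $\gamma>0$ can 3SAT on $n$ variables be decided in time $O(2^{n^{1-\gamma}})$. It is weaker than the Exponential Time Hypothesis, which was recently refuted [Ope26].

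**Theorem 2.** *Assuming Almost-ETH, no deterministic polynomial-time algorithm for the a priori TSP has a constant approximation ratio below 2. This holds even if all distances are 1 or 2 and all activation probabilities are equal.*

On these instances every tour is a 2-approximation, so the bound is tight for them. For general metrics, we do not close the gap between 2 and 2.69.

Our last result confirms a conjecture of [BNPV25].

**Theorem 3.** *The master route ratio of instances with a depot is exactly $\frac1{1-e^{-1/2}}$.*

### 1.3 Our techniques

We sample a set $S$ at half the activation rate. Instead of joining the points of $S$ by edges, we join them by *paths of customers*. Each such path serves its customers at half their rate. Along an optimum tour, the sampled points and the half-rate customers together look like the active set. This is a variant of the symmetry between sample and active set used in [ST08].

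The cost of a path is quadratic in the assignment of customers, and Theorem 2 indicates that it cannot be optimized directly. We therefore bound the distance between consecutive customers by a detour through an *anchor*. A path needs only constantly many anchors. Once these are guessed, its cost bound is linear.

A linear program then chooses a fractional spanning tree of paths that covers the customers. We round it, add a matching as in the Christofides–Serdyukov algorithm [Chr76, Ser78], and serve what remains by round trips.

The analysis uses a continuous version of the aggregated distances $C_k$ of [BNPV25]. It depends only on the gaps between sampled points along an optimum tour, so limited independence suffices. This makes the algorithm deterministic.

### 1.4 Further related work

The problem goes back to Jaillet [Jai85] and Bertsimas [Ber88]. Christalla, Puhlmann, and Traub [CPT25] study its asymmetric version, also through a covering by paths.

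Several of our tools are borrowed. Guessing a few points to linearize an objective is in the spirit of [AKK99]. Enumeration for instances of low activity was used in [EGRS10, BNPV25]. We use pipage rounding [AS04, CCPV11] and a comparison with the Poisson distribution as in multi-coverage [BFGG22]. Drawing trees from an LP and then connecting the missed vertices is also the approach of [AMN24] to Ordered TSP.

## 2 A continuous description of tours

Fix a small rational $\varepsilon>0$. All constants hidden in $O(\cdot)$ are absolute. Numbers such as $e^{-\rho}$ are evaluated to polynomially many bits. Since a nonzero $\mathrm{OPT}$ is at least inverse exponential in the input size, these errors are absorbed in $\varepsilon$.

Choose rational *rates* $\lambda(v)=O(\log(n/\varepsilon))$ with

$$(1-\varepsilon/n)\,p(v)\le1-e^{-\lambda(v)}\le p(v).$$

Replacing $p(v)$ by $1-e^{-\lambda(v)}$ does not increase the cost of any tour. Conversely, every set keeps at least a $(1-\varepsilon/n)^n$ fraction of its probability. So, losing a factor $1+O(\varepsilon)$, we assume $p(v)=1-e^{-\lambda(v)}$. Let $\Lambda=\sum_v\lambda(v)$.

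A *schedule* is a cyclic sequence of *stops*. Each stop has a location in $V$ and a rate $\rho\in[0,\infty]$, and is active independently with probability $1-e^{-\rho}$. The cost of a schedule is the expected length of the closed walk through its active stops. It can be computed by summing over pairs of stops, and lowering a rate does not increase it.

**Lemma 4.** *Given a schedule whose stops at each $v$ have total rate at least $\lambda(v)$, we can compute in polynomial time a tour of no greater cost.*

*Proof.* Lower the rates until each total equals $\lambda(v)$. Fix $v$, give each stop at $v$ an exponential clock of its rate, and call the stop active if its clock rings by time 1. The first ringing time is exponential with rate $\lambda(v)$ and is independent of which clock rings first.

Deleting all stops at $v$ except the first to ring does not lengthen the walk. So the cost is at least a weighted average of the costs of the schedules that keep a single stop at $v$, with rate $\lambda(v)$. Take the cheapest of these, and repeat for every $v$. ∎

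For the analysis, arrange the customers on a circle of length $\Lambda$ in the order of an optimum tour, with $v$ occupying an arc of length $\lambda(v)$. Let $\tau(x)$ be the customer at position $x$, and define

$$C(t)=\int_0^\Lambda c(\tau(x),\tau(x+t))\,dx,\qquad F=\int_0^\infty e^{-t}C(t)\,dt .$$

The function $C$ is continuous, even, and $\Lambda$-periodic, and it satisfies $C(s+t)\le C(s)+C(t)$.

**Lemma 5.** *We have $\mathrm{OPT}=(1-e^{-\Lambda})F$, and $C(t)\le4(1+|t|)F$ for all $t$.*

*Proof.* The active customers are those whose arcs are hit by a Poisson process of rate 1. The successor of a point of this process is at distance $t<\Lambda$ with density $e^{-t}$. Thus $\mathrm{OPT}=\int_0^\Lambda e^{-t}C(t)\,dt$, and periodicity gives the first claim.

For $0\le t\le1$, integrating $C(t)\le C(s)+C(s+t)$ against $e^{-s}$ gives $C(t)\le(1+e)F$. Subadditivity gives the rest. ∎

Next we measure the price of anchors. For $0<\delta\le1$ let

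$$J(x,t)=\min_{r\in V}\int_0^\delta\big(c(\tau(x+z),r)+c(r,\tau(x+t+z))\big)\,dz,$$

$$\bar J(t)=\frac1\delta\int_0^\Lambda J(x,t)\,dx,\qquad F_\delta=\delta\sum_{k\ge0}e^{-k\delta}\bar J(k\delta).$$

So $J(x,t)$ joins two arcs of length $\delta$ through their best anchor. For $\theta\in[0,1]$ put

$$w_\theta(t)=\tfrac\theta2e^{-t}+(4+\theta)e^{-2t}-4\theta e^{-4t}.$$

The following two lemmas are proved in Section 3.4.

**Lemma 6.** *For $t\ge0$ we have $\bar J(t)=O(1+t)F$. For every $\theta\in[0,1]$,*

$$F_\delta\le\int_0^\infty w_\theta(t)C(t)\,dt+O(\sqrt\delta)F.$$

**Lemma 7.** $\displaystyle\int_0^\infty\Big(\tfrac14w_{2/3}(t)+\tfrac18e^{-t/2}\Big)C(t)\,dt\le\tfrac56F.$

## 3 Upper bound on the approximation ratio

This section proves Theorem 1 when $\Lambda$ is at least a constant $\Lambda_0$ depending on $\varepsilon$. Section 4 treats the other instances. Set $K=1/\varepsilon$, $\delta=\varepsilon^2$, and $\beta=\frac3{2e}$.

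### 3.1 A linear program for a fixed sample

Let $s_1,\dots,s_M$ be customers, not necessarily distinct, and let $s_{M+1}=s_1$. Write $S=\{s_1,\dots,s_M\}$ and $\mathrm{conn}(v)=2\lambda(v)c(v,S)$.

A *template* $B$ consists of

- two distinct endpoints $a,b\in\{1,\dots,M+1\}$,
- a number $m$ of *slots*, with $0\le m\le K/\delta$,
- anchors $r_{ij}\in V$ for $1\le i\le j\le m$.

The templates are the edges of a multigraph of polynomial size on $\{1,\dots,M+1\}$. A *filling* of $B$ is a nonnegative array $(y_{iv})$ with

$$\sum_vy_{iv}=\delta\quad\text{for every slot } i,\qquad\sum_iy_{iv}\le\lambda(v)\quad\text{for every } v.$$

A filled template defines a sequence of stops. It begins at $s_a$ and ends at $s_b$, both with infinite rate. In between come the slots $1,\dots,m$. Slot $i$ has a stop of rate $y_{iv}/2$ at each $v$, in arbitrary order.

With $\omega_k=e^{-(k-1)\delta/2}$, the expected length of this sequence is at most

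$$
\begin{aligned}
\ell_B(y)={}&\omega_{m+1}c(s_a,s_b)+\frac12\sum_{i,v}y_{iv}\big(\omega_i\,c(s_a,v)+\omega_{m+1-i}\,c(v,s_b)\big)\\
&+\frac\delta4\sum_{i\le j}\omega_{j-i}\sum_v(y_{iv}+y_{jv})\,c(v,r_{ij}).
\end{aligned}
$$

Indeed, two stops are consecutive only if both are active and the slots strictly between them contain no active stop. For a stop at $u$ in slot $i$ and a stop at $v$ in slot $j\ge i$, this has probability at most $\frac14y_{iu}y_{jv}\omega_{j-i}$. Using $c(u,v)\le c(u,r_{ij})+c(r_{ij},v)$ and summing over $u,v$ gives the last term. The other terms account for the edges at $s_a$ and $s_b$.

Write $z_{Bv}=\sum_iy^B_{iv}/\lambda(v)\in[0,1]$, and consider the program

$$
\begin{aligned}
\min\quad&\sum_B\alpha_B\,\ell_B(y^B)+\sum_vu_v\,\mathrm{conn}(v)\\
\text{subject to}\quad&\alpha\text{ lies in the spanning tree polytope of the multigraph},\\
&y^B\text{ is a filling of }B\text{ whenever }\alpha_B>0,\\
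&u_v+\sum_B\alpha_Bz_{Bv}\ge1,\quad u_v\ge0\qquad(v\in V).
\end{aligned}
$$

Since $\ell_B$ is affine, this is a linear program in $\alpha_B$, $\alpha_By^B$, and $u_v$. It can be solved in polynomial time. Let $\mathrm{LP}$ denote its value.

### 3.2 Rounding the linear program

We use deterministic pipage rounding in the following form [AS04, CCPV11, HO14]. Let $\alpha$ lie in the base polytope of a matroid. Let $\Phi$ be an efficiently computable function that is concave in every direction $e_B-e_{B'}$. Then one can find in polynomial time a basis whose incidence vector $\hat\alpha$ satisfies $\Phi(\hat\alpha)\le\Phi(\alpha)$.

**Lemma 8.** *We can compute in polynomial time a tour of cost at most*

$$W:=\mathrm{LP}+\beta\sum_v\mathrm{conn}(v)+\tfrac12\mathrm{TSP}(S).$$

*Proof.* Solve the LP, discard the templates with $\alpha_B=0$, and fix the fillings. Let $\varphi(t)=\max\{0,1-t/2\}$. Let $N_v$ be a sum of independent Bernoulli variables with means $\alpha_Bz_{Bv}$, one for each template. Define

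$$\Phi(\alpha)=\sum_B\alpha_B\ell_B(y^B)+\sum_v\mathrm{conn}(v)\,\mathbb E[\varphi(N_v)].$$

This is easy to compute, because $\mathbb E[\varphi(N_v)]=\mathbb P[N_v=0]+\frac12\mathbb P[N_v=1]$. It is multilinear in $\alpha$, and its mixed second derivatives are nonnegative because $\varphi$ is convex. Hence it is concave in the directions $e_B-e_{B'}$.

For integers $i,j\ge0$, convexity gives $\varphi(j+i)\ge\varphi(j)+i(\varphi(j+1)-\varphi(j))$. So replacing a Bernoulli summand by a Poisson variable of the same mean does not decrease $\mathbb E[\varphi(N_v)]$. At the LP solution, $\mu=\mathbb E[N_v]\ge1-u_v$, and therefore

$$\mathbb E[\varphi(N_v)]\le e^{-\mu}(1+\mu/2)\le\beta+u_v.$$

The second inequality holds because the middle expression equals $\beta$ at $\mu=1$ and has derivative in $[-\frac12,0]$.

Pipage rounding and Jensen's inequality now give a spanning tree $\mathcal T$ with

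$$\sum_{B\in\mathcal T}\ell_B(y^B)+\sum_v\mathrm{conn}(v)\,\varphi\Big(\sum_{B\in\mathcal T}z_{Bv}\Big)\le\mathrm{LP}+\beta\sum_v\mathrm{conn}(v).\tag{1}$$

Add a minimum-length perfect matching on the odd-degree vertices of $\mathcal T$. Its length is at most $\frac12\mathrm{TSP}(S)$. Follow an Euler tour, traversing each tree edge by its sequence of stops (reversed if necessary) and each matching edge directly.

In this schedule, customer $v$ lacks a rate of at most $\rho_v=\lambda(v)\varphi(\sum_{B\in\mathcal T}z_{Bv})$. After a visit to the point $s\in S$ nearest to $v$, insert a stop at $v$ of rate $\rho_v$ and a stop at $s$ of infinite rate. This costs at most $2\rho_vc(v,S)$, which is the term for $v$ on the left of (1). Lemma 4 completes the proof. ∎

### 3.3 Bounding the value of the linear program

Given $s_1,\dots,s_M$, choose a position $X_a$ uniformly in the arc of $s_a$, independently for each $a$. These positions cut the circle into *gaps*. We write $(x,L)$ for the gap from $x$ to $x+L$. The next lemma is proved in Section 3.5.

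**Lemma 9.** *For all $K\ge1$ and $\eta>0$ there is $\Lambda_0$ with the following property. If $\Lambda\ge\Lambda_0$, we can list in polynomial time sequences $(s_1,\dots,s_M)$ such that, for a uniformly random member of the list and every measurable $g\ge0$,*

$$\mathbb E\sum_{\text{gaps}}g(x,L)\le\int_0^\infty\psi(L)\int_0^\Lambda g(x,L)\,dx\,dL .$$

*Here $\psi(L)=\frac14e^{-L/2}+\eta$ for $L\le K$, and $\psi(L)=O(L^{-4})$ for $L>K$.*

We take $\eta=\varepsilon/K^4$ and enlarge $\Lambda_0$ so that $e^{-\Lambda_0}\le\varepsilon$. The algorithm applies Lemma 8 to every listed sequence and returns the cheapest tour. By Lemma 5, it remains to prove the following.

**Lemma 10.** $\mathbb E[W]\le\big(\frac{19}{12}+\frac3e+O(\varepsilon)\big)F.$

*Proof.* We build an integral LP solution with one template per gap $(x,L)$. Its endpoints are the indices of the two positions bounding the gap. For the gap that ends at $X_1$, we use the index $M+1$ in place of 1. These templates form a Hamiltonian path, hence a spanning tree.

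Let $m=\lfloor L/\delta\rfloor$ if $L\le K$, and $m=0$ otherwise. Slot $i$ corresponds to the arc $[x+(i-1)\delta,x+i\delta)$, and $y_{iv}$ is the length that $v$ occupies in it. Choose $r_{ij}$ to attain $J(x+(i-1)\delta,(j-i)\delta)$. Let $u_v$ be the fraction of the arc of $v$ that lies in no slot. This solution is feasible.

We now bound $W$ by $\sum_{\text{gaps}}g(x,L)$, where $g(x,L)$ is the sum of four charges:

1. the value $\ell_B(y)$ of the template of the gap;
2. $2\int c(\tau(z),\tau(x+L))\,dz$, over the part of the gap in no slot;
3. $2\beta\int_0^{L/2}\big(c(\tau(x),\tau(x+t))+c(\tau(x+L-t),\tau(x+L))\big)\,dt$;
4. $\frac12c(\tau(x),\tau(x+L))$.

The first two charges pay for $\mathrm{LP}$. The third pays for $\beta\sum_v\mathrm{conn}(v)$, and the fourth for $\frac12\mathrm{TSP}(S)$.

Let $\Gamma(L)=\int_0^\Lambda g(x,L)\,dx$. For $L>K$, Lemma 5 gives $\Gamma(L)=O(L^2)F$. These gaps therefore contribute $O(1/K)F$ in Lemma 9.

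Now let $L\le K$. We have $\omega_{m+1}\le e^\delta e^{-L/2}$. If $x+t$ lies in slot $i$, then $\omega_i\le e^\delta e^{-t/2}$ and $\omega_{m+1-i}\le e^\delta e^{-(L-t)/2}$. At most $(L-k\delta)^+/\delta$ pairs of slots have $j-i=k$. The second charge concerns an arc of length less than $\delta$. Thus

$$
\begin{aligned}
\Gamma(L)\le{}&e^\delta\Big(e^{-L/2}C(L)+\int_0^Le^{-t/2}C(t)\,dt+\frac\delta4\sum_{k\ge0}(L-k\delta)^+e^{-k\delta/2}\bar J(k\delta)\Big)\\
&+O(\delta)F+4\beta\int_0^{L/2}C(t)\,dt+\frac12C(L).
\end{aligned}\tag{2}
$$

The right side is $O((1+L)^3)F$, so the summand $\eta$ of $\psi$ contributes $O(\eta K^4)F=O(\varepsilon)F$.

Finally, integrate the right side of (2) against $\frac14e^{-L/2}$ over all $L>0$, using

$$\int_t^\infty\tfrac14e^{-L/2}\,dL=\tfrac12e^{-t/2},\qquad\int_t^\infty\tfrac14(L-t)e^{-L/2}\,dL=e^{-t/2}.$$

We obtain

$$\mathbb E[W]\le e^\delta\Big(\frac F4+\frac F2+\frac{F_\delta}4\Big)+2\beta F+\frac18\int_0^\infty e^{-t/2}C(t)\,dt+O(\varepsilon)F.$$

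By Lemma 6 with $\theta=\frac23$ and Lemma 7, this is at most $(\frac34+\frac56+\frac3e+O(\varepsilon))F$. ∎

### 3.4 Bounding the price of anchors (Proofs of Lemmas 6 and 7)

*Proof of Lemma 6.* Let $\Delta=\sqrt\delta$, let $\xi$ be uniform in $[-\Delta,\Delta]$, and put $\tilde C(t)=\mathbb E[C(t+\xi)]$. This function is even. By Lemma 5, $\tilde C(t)=O(1+|t|)F$ and $|\tilde C'(t)|=O(1+|t|)F/\Delta$.

For any $b\in\mathbb R$, using the anchor $\tau(x+b+\xi)$ in $J(x,t)$ gives

$$\bar J(t)\le\frac1\delta\int_0^\delta\big(\tilde C(b-z)+\tilde C(b-t-z)\big)\,dz\le\tilde C(b)+\tilde C(t-b)+O(\Delta(1+|b|+t))F.$$

The choice $b=t/2$ proves the first claim. Averaging the choices $b=t/2$ and $b=-t$, with weights $1-\theta e^{-t}$ and $\theta e^{-t}$, yields $\bar J(t)\le f(t)+O(\Delta(1+t))F$, where

$$f(t)=2(1-\theta e^{-t})\,\tilde C(t/2)+\theta e^{-t}\big(\tilde C(t)+\tilde C(2t)\big).$$

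The derivative of $e^{-t}f(t)$ is $O((1+t)e^{-t})F/\Delta$. Comparing the Riemann sum with the integral and substituting therefore gives

$$F_\delta\le\int_0^\infty e^{-t}f(t)\,dt+O(\Delta)F=\int_0^\infty w_\theta(t)\tilde C(t)\,dt+O(\Delta)F.$$

Both $w_\theta$ and $w_\theta'$ are $O(e^{-t})$ on $[-1,\infty)$. Moving the shift $\xi$ from $C$ to $w_\theta$ shows that replacing $\tilde C$ by $C$ changes the last integral by $O(\Delta)F$. ∎

*Proof of Lemma 7.* We must show that $\int_0^\infty h(t)C(t)\,dt\ge0$ for

$$h(t)=\tfrac34e^{-t}-\tfrac18e^{-t/2}-\tfrac76e^{-2t}+\tfrac23e^{-4t}.$$

We first determine the sign of $h$. With $\zeta=e^{-t}$, we have $h(t)=\zeta(\frac34-g(\zeta))$, where

$$g(\zeta)=\tfrac76\zeta-\tfrac23\zeta^3+\tfrac18\zeta^{-1/2}.$$

On $(0,\frac18]$ the function $g$ decreases from $+\infty$, since $\frac1{16}\zeta^{-3/2}>\frac76$ there. Bounding the concave function $\frac76\zeta-\frac23\zeta^3$ by its tangents at $\frac12$ and $\frac34$ gives

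$$g(\zeta)\le\tfrac23\zeta+\tfrac16+\tfrac18\zeta^{-1/2}\qquad\text{and}\qquad g(\zeta)\le\tfrac1{24}\zeta+\tfrac9{16}+\tfrac18\zeta^{-1/2}.$$

Both bounds are convex. The first is below $\frac34$ at $\zeta=\frac18$ and $\zeta=\frac{16}{25}$. The second is below $\frac34$ at $\zeta=\frac{16}{25}$ and $\zeta=1$. Hence $g<\frac34$ on $[\frac18,1]$. So there is $t_0$ with $h\ge0$ on $(0,t_0]$ and $h\le0$ on $[t_0,\infty)$.

Fix $t\in[1,2)$. Shifting the summation index gives

$$\sum_{j\in\mathbb Z}4^jh(2^jt)=\Big(\frac34-\frac48-\frac7{24}+\frac1{24}\Big)\sum_{j\in\mathbb Z}4^je^{-2^jt}=0 .$$

The numbers $b_j=C(2^jt)/2^j$ are nonincreasing in $j$, by subadditivity. If $j_0$ is the largest index with $2^{j_0}t\le t_0$, then $h(2^jt)(b_j-b_{j_0})\ge0$ for all $j$. Consequently

$$\sum_j2^jh(2^jt)\,C(2^jt)=\sum_j4^jh(2^jt)\,(b_j-b_{j_0})\ge0.$$

Integrating the left side over $t\in[1,2)$ gives $\int_0^\infty hC$. ∎

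### 3.5 A small sample space (Proof of Lemma 9)

Let $M=\lceil\Lambda/2\rceil$. Let $k\ge8$ be an even constant, chosen below, and let $Q$ be a prime between $kMn^2$ and $2kMn^2$.

Fix a map $\mathbb F_Q\to V$ that gives each $v$ exactly $\lfloor Q\lambda(v)/\Lambda\rfloor$ preimages, except that a customer of largest rate also receives the fewer than $n$ remaining ones. For each polynomial $P$ over $\mathbb F_Q$ of degree at most $k+1$, list the sequence of images of $P(1),\dots,P(M)$.

The positions $X_1,\dots,X_M$ are then $(k+2)$-wise independent [Jof74]. Each has density at most $(1+1/k)/\Lambda$ and is within total variation distance $1/(kM)$ of uniform.

Condition on $X_a=x$ and $X_b=x+L$, and let $Z$ count the other positions between them. The pair forms a gap exactly if $Z=0$. The variable $Z$ is a sum of $M-2$ indicators that are $k$-wise independent and have a common mean $\pi$. Its mean $\mu$ satisfies $|\mu-L/2|\le1/k+2L/\Lambda$. Summing over ordered pairs $(a,b)$, the intensity of gaps at $(x,L)$ is at most

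$$\tfrac14(1+1/k)^2(1+2/\Lambda)\,\mathbb P[Z=0].$$

For $L\le K$, the Bonferroni inequality gives

$$\mathbb P[Z=0]\le\sum_{j=0}^k(-1)^j\binom{M-2}j\pi^j\le e^{-\mu}+\frac{\mu^{k+1}}{(k+1)!}+o(1),$$

where $o(1)$ tends to zero uniformly in $x$ and $L$ as $\Lambda\to\infty$. Choosing first $k$ and then $\Lambda_0$ large enough bounds the intensity by $\frac14e^{-L/2}+\eta$.

For $L>K$ and $\Lambda\ge16$ we have $\mu\ge L/4\ge\frac14$. By 8-wise independence, $\mathbb E[(Z-\mu)^8]=O(\mu^4)$. Markov's inequality gives $\mathbb P[Z=0]=O(L^{-4})$. ∎

## 4 Instances with low activity (Proof of Theorem 1)

Suppose now that $\Lambda<\Lambda_0$. The reduction in [BNPV25] loses a factor of 3 on such instances, so we need a separate argument. We use a single cyclic sequence of $m=\lceil\Lambda_0/\varepsilon^2\rceil$ slots, indexed modulo $m$. Redefine $\delta=\Lambda/m\le\varepsilon^2$.

Enumerate anchors $r_{ik}$ for $1\le i\le m$ and $0\le k<m$. For each choice, minimize the linear function

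$$\delta\sum_{i=1}^m\sum_{k=0}^{m-1}e^{-(k-1)\delta}\sum_v(y_{iv}+y_{i+k,v})\,c(v,r_{ik})\tag{3}$$

over $y\ge0$ with $\sum_vy_{iv}=\delta$ and $\sum_iy_{iv}=\lambda(v)$.

Form the schedule in which slot $i$ has a stop of rate $y_{iv}$ at each $v$. As in Section 3.1, its cost is at most (3). The terms with $k=0$ cover both orders of two stops in the same slot. Lemma 4 turns the best such schedule into a tour.

To bound the minimum of (3), cut the circle into $m$ equal arcs at a uniformly random offset. Fill the slots accordingly and take optimal anchors. Since $\bar J$ is $\Lambda$-periodic, the expectation of (3) is

$$e^\delta\,\delta\sum_{k=0}^{m-1}e^{-k\delta}\bar J(k\delta)=e^\delta(1-e^{-\Lambda})F_\delta .$$

With $\zeta=e^{-t}$, we have $w_1(t)=e^{-t}(\frac12+5\zeta-4\zeta^3)\le2.66\,e^{-t}$, because the bracket is largest at $\zeta^2=\frac5{12}$. By Lemmas 5 and 6, the tour costs at most $(2.66+O(\varepsilon))\,\mathrm{OPT}$.

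Since $2.66<\frac{19}{12}+\frac3e<2.687$, rescaling $\varepsilon$ completes the proof of Theorem 1. ∎

## 5 Lower bound on the approximation ratio (Proof of Theorem 2)

We reduce from the following problem.

**Theorem 11** (Manurangsi [Man26, Theorem 1]). *Assume Almost-ETH and let $0<\gamma<1$. No polynomial-time algorithm, given a graph $G$ on $n$ vertices and $k\le n$, distinguishes between these cases:*

- *$G$ has a $k$-clique;*
- *every $k$ vertices of $G$ span at most $2^{-(\log n)^{1-\gamma}}\binom k2$ edges.*

A cheap tour needs almost *every* customer to lie in a large clique. We achieve this by overlaying many copies of $G$ without creating new dense subgraphs. The reduction is unconditional.

**Lemma 12.** *For every rational $0<\varepsilon\le\frac13$ there are $\kappa>0$ and $k_0$ with the following property. Given $G$ and $k_0\le k\le n$, we can construct in polynomial time an instance with $N$ customers, distances 1 and 2, and a common activation probability $p$ such that:*

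1. *if $G$ has a $k$-clique, then $\mathrm{OPT}\le(1+2\varepsilon)pN$;*
2. *if every $k$ vertices of $G$ span at most $\kappa\binom k2$ edges, then $\mathrm{OPT}\ge(2-4\varepsilon)pN$.*

*Proof.* Let $N=2^d$ with $n^7<N\le2n^7$. Choose $a_1,\dots,a_n\in\mathbb F_2^d$ such that any at most eight of them are linearly independent. This can be done greedily, since each new vector has to avoid at most $n^7$ sums.

Define a graph $H$ on $\mathbb F_2^d$ by joining $x$ and $y$ if $x+y=a_i+a_j$ for an edge $ij$ of $G$. The customers are the vertices of $H$. Adjacent customers have distance 1, and all other pairs have distance 2. Set $p=1/(\varepsilon^2k)$, which is at most 1 for large $k_0$.

Each set $P_z=\{z+a_1,\dots,z+a_n\}$ induces a copy of $G$. Two distinct vertices lie together in at most two of these sets, because $a_i+a_j$ determines $\{i,j\}$.

*Part 1.* The copies of the $k$-clique give $N$ cliques in $H$, and every vertex lies in exactly $k$ of them. While at least $\varepsilon N$ vertices are uncovered, one of these cliques contains at least $\varepsilon k$ uncovered vertices. So we can greedily cover all but $\varepsilon N$ vertices by at most $N/(\varepsilon k)=\varepsilon pN$ disjoint cliques.

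Visit these cliques one after another, and then the uncovered vertices. An active customer is followed by an edge of length 2 only if it is uncovered or is the last active customer of its clique. The cost is thus at most $pN+2\varepsilon pN$.

*Part 2.* We first show that every set $X$ of $k$ vertices induces average degree $D\le\varepsilon^3k$. Count the ordered triples $(x,w,y)$ of distinct vertices of $X$ for which $xw$ and $wy$ are edges. Write $x+w=a_i+a_j$ and $w+y=a_{i'}+a_{j'}$.

If the four indices are distinct, then $x+y$ determines them as a set, and at most six choices for $w$ remain. There are at most $6k^2$ such triples.

Otherwise, say $j=i'$. Then $x$, $w$, and $y$ all lie in $P_{w+a_j}$. A set $Y=X\cap P_z$ spans at most $\kappa k^2/2$ edges. If $|Y|\ge2$, the number of triples inside it is therefore at most

$$\min\{|Y|^3,\ \kappa k^2|Y|\}\le\sqrt\kappa\,k|Y|^2\le2\sqrt\kappa\,k\,|Y|(|Y|-1).$$

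The sum of $|Y|(|Y|-1)$ over all $z$ is at most $2k^2$. By convexity, there are at least $kD(D-1)$ triples in total. Hence

$$kD(D-1)\le6k^2+4\sqrt\kappa\,k^3,$$

which gives $D\le\varepsilon^3k$ for small $\kappa$ and large $k_0$.

Now take any tour, and call an edge of $H$ *close* if its ends are at most $k/2$ steps apart on the tour. Each of the $N$ windows of $k$ consecutive customers spans at most $\varepsilon^3k^2/2$ edges. Each close edge lies in at least $k/2$ windows. So there are at most $\varepsilon^3kN$ close edges. In expectation, at most $p^2\varepsilon^3kN=\varepsilon pN$ of them have both ends active.

The expected number of active customers whose next $\lfloor k/2\rfloor$ customers are all inactive is at most $pNe^{-1/(3\varepsilon^2)}\le\varepsilon pN$. Apart from these, and one customer for each close edge with two active ends, every active customer is followed by an edge of length 2. The cost is thus at least $2(1-2\varepsilon)pN$. ∎

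Given an algorithm with ratio $\rho<2$, choose $\varepsilon$ with $\rho(1+2\varepsilon)<2-4\varepsilon$. The cost of the returned tour can be computed exactly, so it distinguishes the two cases of Lemma 12. Inputs with bounded $k$ or $n$ can be decided by enumeration. This contradicts Theorem 11 and proves Theorem 2.

## 6 The master route ratio (Proof of Theorem 3)

The lower bound $1/(1-e^{-1/2})$ for instances with a depot is proved in [BNPV25]. For the upper bound we start, as they do, from master tours that are equidistant along an optimum tour. We replace their numerical dual solution by an exact one.

Let $d$ be the depot. By continuity we may assume $p(v)<1$ for $v\ne d$. Set $\lambda(v)=-\ln(1-p(v))\ge p(v)$. Lay out the customers other than $d$ on an interval of the real line, in optimum order starting after $d$ and with lengths $\lambda(v)$. Let $\tau(x)=d$ outside this interval.

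In this section, $C(t)=\int_{\mathbb R}c(\tau(x),\tau(x+t))\,dx$. Again $C$ is continuous and subadditive, and the argument of Lemma 5 gives $\mathrm{OPT}=\int_0^\infty e^{-t}C(t)\,dt$.

Let $R=\min_S\mathrm{MR}(S)$. For $k>0$, take $S=\{\tau(x+jk):j\in\mathbb Z\}$ with $x$ uniform in $[0,k)$. Connect each position $x+jk+t$, where $0<t<k$, to the preceding sampled position if $C(t)\le C(k-t)$, and to the following one otherwise. Taking expectations gives

$$kR\le C(k)+2\int_0^k\min\{C(t),C(k-t)\}\,dt.\tag{4}$$

Define the constants

$$q=e^{-1/2}\approx0.6065,\qquad Y=2-3q\approx0.1804,$$

$$k_0=\frac{1-q}Y-1\approx1.1810,\qquad b=Ye^{k_0-1}\approx0.2162.$$

Let $f(k)=Ye^{-(k-k_0)}$ for $k\ge k_0$, and $f(k)=0$ otherwise. Then $\int f=Y$ and $\int kf(k)\,dk=1-q$.

Integrate (4) against $f$. Whenever one argument of $C$ in the minimum is at most $\frac12$, bound the minimum by that term. This yields

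$$(1-q)R\le4Y\int_0^{1/2}C+\int fC+2\iint_{s,t>1/2}f(s+t)\min\{C(s),C(t)\}\,ds\,dt.\tag{5}$$

The next two lemmas bound the right side by $\mathrm{OPT}$, which proves Theorem 3.

**Lemma 13.** $4Y\int_0^{1/2}C(t)\,dt\le\int_0^{1/2}e^{-t}C(t)\,dt.$

*Proof.* Let $I(x)=\int_0^xC$. Integrating $C(x)\le C(t)+C(x-t)$ over $t\in[0,x]$ gives $xC(x)\le2I(x)$. So $I(x)/x^2$ is nonincreasing. Integration by parts now gives

$$\int_0^{1/2}e^{-t}C(t)\,dt=qI(\tfrac12)+\int_0^{1/2}e^{-x}I(x)\,dx\ge I(\tfrac12)\Big(q+4\int_0^{1/2}x^2e^{-x}\,dx\Big).$$

The last bracket equals $8-12q=4Y$. ∎

**Lemma 14.** *The last two terms of (5) sum to at most $\int_{1/2}^\infty e^{-t}C(t)\,dt$.*

*Proof.* Let $\nu$ be the probability measure on $(\frac12,\infty)$ with density $\nu(t)=e^{-(t-1/2)}$. By integrating over the level sets of $C$, it suffices to prove

$$\Psi(U):=\int_Uf+2\iint_{U\times U}f(s+t)\,ds\,dt\le q\,\nu(U)$$

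for every measurable $U\subseteq(\frac12,\infty)$. Put $u=\nu(U)$. We have $f(t)\le(b/q)\nu(t)$ and $f(s+t)\le b\,\nu(s)\nu(t)$.

*Case 1: $u\le0.55$.* Then $\Psi(U)\le(b/q+2bu)u\le0.6u\le qu$.

*Case 2: $0.55\le u\le0.9$.* Then $\Psi(U)-qu\le Y+2bu^2-qu$. This function of $u$ is convex, and it is below $-0.01$ at both endpoints.

*Case 3: $u\ge0.9$.* For the whole interval,

$$\Psi\big((\tfrac12,\infty)\big)=Y+2\int(k-1)f(k)\,dk=q.$$

For $s>\frac12$ we also have

$$\int_{1/2}^\infty f(s+t)\,dt=Y\min\{1,e^{k_0-s-1/2}\}\ge Y\nu(s).$$

Removing the complement of $U$ and applying inclusion–exclusion gives

$$\Psi(U)\le q-4Y(1-u)+2b(1-u)^2.$$

This is at most $qu$, because $4Y-0.2b>0.67>q$. ∎

## 7 Discussion

Under Almost-ETH, the best deterministic approximation ratio for the a priori TSP lies between 2 and 2.69. Whether $2+\varepsilon$ is achievable remains open. Our algorithm visits all sampled points in every realization, its matching edges serve no customers, and its analysis leaves a $\frac3{2e}$ fraction of each customer's rate to round trips. We see no reason to believe that these losses are all necessary. The running time is polynomial, but its exponent is very large.

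Theorem 2 does not rule out a ratio below 2 in quasi-polynomial time. It would also be interesting to know whether Theorem 3 extends to instances without a depot.

## References

- **[AS04]** A. Ageev, M. Sviridenko. Pipage rounding: a new method of constructing algorithms with proven performance guarantee. *J. Comb. Optim.* 8, 2004.
- **[AMN24]** S. Armbruster, M. Mnich, M. Nägele. A $(\frac32+\frac1e)$-approximation algorithm for Ordered TSP. arXiv:2405.06244, 2024.
- **[AKK99]** S. Arora, D. Karger, M. Karpinski. Polynomial time approximation schemes for dense instances of NP-hard problems. *J. Comput. Syst. Sci.* 58, 1999.
- **[BFGG22]** S. Barman, O. Fawzi, S. Ghoshal, E. Gürpınar. Tight approximation bounds for maximum multi-coverage. *Math. Program.* 192, 2022.
- **[Ber88]** D. Bertsimas. *Probabilistic combinatorial optimization problems.* PhD thesis, MIT, 1988.
- **[BNPV25]** J. Blauth, M. Neuwohner, L. Puhlmann, J. Vygen. Improved guarantees for the a priori TSP. *Math. Oper. Res.* 50(4):2909–2940, 2025. arXiv:2309.10663.
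- **[CCPV11]** G. Calinescu, C. Chekuri, M. Pál, J. Vondrák. Maximizing a monotone submodular function subject to a matroid constraint. *SIAM J. Comput.* 40, 2011.
- **[CPT25]** M. Christalla, L. Puhlmann, V. Traub. Approximating asymmetric a priori TSP beyond the adaptivity gap. arXiv:2510.17595, 2025.
- **[Chr76]** N. Christofides. Worst-case analysis of a new heuristic for the travelling salesman problem. Technical report, Carnegie Mellon University, 1976.
- **[EGRS10]** F. Eisenbrand, F. Grandoni, T. Rothvoß, G. Schäfer. Connected facility location via random facility sampling and core detouring. *J. Comput. Syst. Sci.* 76, 2010.
- **[GGLS08]** N. Garg, A. Gupta, S. Leonardi, P. Sankowski. Stochastic analyses for online combinatorial optimization problems. *SODA*, 2008.
- **[HO14]** N. Harvey, N. Olver. Pipage rounding, pessimistic estimators and matrix concentration. *SODA*, 2014.
- **[Jai85]** P. Jaillet. *Probabilistic traveling salesman problems.* PhD thesis, MIT, 1985.
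- **[Jof74]** A. Joffe. On a set of almost deterministic $k$-independent random variables. *Ann. Probab.* 2, 1974.
- **[Man26]** P. Manurangsi. Almost-polynomial ratio Almost-ETH-hardness of approximating Densest $k$-Subgraph. arXiv:1611.05991, revised version, 2026.
- **[Ope26]** OpenAI. The Exponential Time Hypothesis is false. Preprint, October 2026.
- **[Ser78]** A. Serdyukov. On some extremal walks in graphs (in Russian). *Upravlyaemye Sistemy* 17, 1978.
- **[ST08]** D. Shmoys, K. Talwar. A constant approximation algorithm for the a priori traveling salesman problem. *IPCO*, 2008.
- **[Zuy11]** A. van Zuylen. Deterministic sampling algorithms for network design. *Algorithmica* 60, 2011.
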